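\documentclass[aps,prb,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\sst}{\sigma_{*}}
\newcommand{\Yin}{Y_{\mathrm{in}}}
\newcommand{\Yout}{Y_{\mathrm{out}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{What one atom does to the conductivity: exact finite responses and a non-negative conduction map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By how much does the conductivity of a disordered solid change when one atom is taken out? The recently introduced gradient of the Kubo--Greenwood conductivity describes infinitesimal changes, and neither it nor the conduction maps tested with it reliably predict removal. We give the response to all orders. Three small Green-function blocks of the unchanged solid determine the exact effect of removing, inserting, substituting, or displacing an atom, or of cutting a bond. A fixed set of $O(\ell^2)$ complex energies gives an error proportional to $e^{-\ell}$, uniformly in the size of the cell and the strength of the potential. The map for all $N$ atoms costs one diagonalization up to a logarithmic factor. For finite-range hopping it costs $O(N^2)$ operations, or $O(N)$ with a controlled truncation, against $O(N^4)$ for direct recalculation. We locate the poles that limit the expansion in an on-site shift, and show that derivatives of any fixed order cannot bound the effect of a vacancy. Distant defects add, and a long-range relaxation field can be included with a proved remainder. We also construct an atomic partition of the conductivity that is at once exact, non-negative, and gauge invariant. Up to an exponential tail, its weight near a site bounds the loss that any change there can cause. It does not bound the gain. All results are analytical.
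\end{abstract}

\maketitle

\section{Introduction}

By how much does the conductivity of a disordered solid change when one atom is taken out? The Kubo--Greenwood formula~\cite{Kubo,Greenwood} answers for one atom at a time, at the price of a new diagonalization. Designing a material calls for the answer at every atom, and for every dopant or broken bond that might be put there.

Drabold and Ugwumadu~\cite{DU} solved the infinitesimal version of this problem, as they had for heat~\cite{DUheat}. Their gradient $G=\partial\sigma/\partial H$ is gauge invariant, meaning independent of the choice of eigenvectors in degenerate subspaces, and it ranks on-site shifts in amorphous silicon very well. Their study leaves two problems open. The first is that real modifications are finite. In their defective cells the gradient, the space-projected conductivity (SPC)~\cite{Prasai,Subedi}, KuboMap, and the local density of states (LDOS) all correlate with the effect of removal at between $-0.39$ and $+0.39$. The second is that each of their partitions of $\sigma$ has a flaw. SPC takes both signs, KuboMap depends on the gauge, and the binned KuboMap sums to $\sigma$ only approximately.

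We solve both problems for the same conductivity functional. Our main result is the exact response to any local change, Eq.~\eqref{eq:main}, with an error bound that holds at every strength, Eq.~\eqref{eq:error}, and algorithms that deliver it for all atoms together (Table~\ref{tab:cost}). The gradient is its first-order term, and the missing removal map is the special case Eq.~\eqref{eq:removal}. Our second result is a partition with none of the three flaws, Eq.~\eqref{eq:partition}, and a one-sided inequality that ties it to the finite response.

Much of our machinery has earlier sources. The local Dyson equation for impurities and ideal vacancies goes back to Koster and Slater and to Bernholc and Pantelides~\cite{Koster,Bernholc}. Embedding with selected inversion~\cite{LiLinLu} and low-rank updating~\cite{Beckermann} treat functions of one energy, such as the density matrix. Feng, Lee, and Stone estimated the typical effect of one scatterer on the conductance of a metal~\cite{Feng}. The closest sample-specific results concern scanning gate microscopy. Jalabert \textit{et al.}\ expanded the Landauer conductance to second order in the tip potential~\cite{Jalabert}, and Ly summed all orders for a point potential~\cite{Ly}. Exponential convergence of finite-temperature conductivities with domain size was proved by Prodan~\cite{Prodan} and by Etter \textit{et al.}~\cite{Etter}, who also gave polynomial and pole expansions of a local conductivity. We go beyond these works by treating multi-orbital changes that alter the basis and the velocity operator, by bounding the error of the response itself uniformly up to the vacancy limit, and by obtaining the whole map at the stated costs.

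\section{Theory}

\subsection{Conductivity and local changes}

Take an orthonormal basis of $M$ orbitals on $N$ atoms, with a bounded number per atom. The projector on atom $x$ is $\Pi_x$, and the Hermitian Hamiltonian $H$ has eigenpairs $\epsilon_i,|i\rangle$. Let $v/\hbar$ be the velocity along one axis. In Ref.~\cite{DU}, $v=iH\circ R$, the elementwise product with the matrix of minimum-image displacements. Our general results hold for any Hermitian $v$. The conductivity is
\begin{equation}
\begin{aligned}
\sigma&=C\sum_{ij}w(\epsilon_i,\epsilon_j)\,|v_{ij}|^2,\\
w(z,z')&=\frac{f(z)-f(z')}{z'-z}\,\delta_\eta(z-z').
\end{aligned}
\label{eq:sigma}
\end{equation}
Here $C=2\pi e^2/\hbar\Omega$ for a spin-degenerate cell of volume $\Omega$, $f$ is the Fermi function at chemical potential $\mu$ and $\theta=k_BT>0$, and $\delta_\eta$ is the normalized Gaussian of standard deviation $\eta$. Averaging over the three axes gives the isotropic conductivity of Ref.~\cite{DU}, and every result below survives that average.

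Set $a=\min(\theta,\eta/3)$. The contour $\cC$ runs to the right along $\im z=-a$ and back along $\im z=a$. For a function of two energies write
\begin{equation}
\langle\Phi\rangle_w=\oint_{\cC}\oint_{\cC}\frac{dz\,dz'}{(2\pi i)^2}\,w(z,z')\,\Phi(z,z').
\label{eq:bracket}
\end{equation}
A prime on a matrix denotes the exchange $z\leftrightarrow z'$. With $\cG=(z-H)^{-1}$, Appendix~\ref{app:kernel} gives
\begin{equation}
\sigma=C\langle F\rangle_w,\qquad F=\Tr[\cG v\cG'v].
\label{eq:contour}
\end{equation}

Let $S$ be a set of atoms that carries $r$ orbitals. A \emph{local change} on $S$ adds Hermitian matrices $U$ to $H$ and $u$ to $v$, both confined to the block $S\times S$, and then deletes any chosen orbitals of $S$. We hold $\Omega$, $\mu$, $T$, and $\eta$ fixed. For an on-site shift or a vacancy, $S$ is one atom. For a cut bond it is two atoms. For a substitution or a displacement it includes the neighbours whose hoppings change. To insert an atom, first append its orbitals uncoupled, which leaves $\sigma$ unchanged, and then couple them.

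Let $\nu$ bound the operator norm of $v$ before and after the change. Our unit of response is
\begin{equation}
\sst=C\nu^2/a^2 .
\end{equation}
It is proportional to $1/\Omega$, as the effect of one atom should be.

\subsection{Exact finite responses}

\subsubsection{General local change}

The unchanged solid enters through three $r\times r$ blocks,
\begin{equation}
g=[\cG]_S,\quad p=[\cG v\cG']_S,\quad q=[\cG v\cG'v\cG]_S .
\label{eq:blocks}
\end{equation}
Restrict $g^{-1}-U$ to the retained orbitals, invert it, and pad the result with zeros to form $\tilde g$. These inverses exist at every non-real $z$. Define
\begin{equation}
t=g^{-1}(\tilde g-g)g^{-1},\qquad
\tilde p=\tilde g\,g^{-1}p\,g'^{-1}\tilde g'.
\label{eq:t}
\end{equation}
For every local change, the conductivity changes by exactly
\begin{equation}
\boxed{\begin{aligned}
\Delta\sigma&=C\langle\Delta F\rangle_w,\\
\Delta F&=\Tr\bigl[tq+t'q'+t\,p\,t'p'\bigr]\\
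&\quad+\Tr\bigl[u(\tilde p+\tilde p')+u\,\tilde g\,u\,\tilde g'\bigr].
\end{aligned}}
\label{eq:main}
\end{equation}
The derivation is in Appendix~\ref{app:response}. No eigenvector appears, so the result is gauge invariant and degeneracies need no special treatment. The same appendix shows that, however large $U$ may be,
\begin{equation}
|\Delta\sigma|\le\tfrac23\,r\,\sst .
\label{eq:universal}
\end{equation}

\subsubsection{The gradient and the removal map}

To first order in $U$ and $u$, with nothing deleted,
\begin{equation}
\delta\sigma=2C\bigl\langle\Tr[Uq+up]\bigr\rangle_w .
\label{eq:linear}
\end{equation}
This is the gradient of Ref.~\cite{DU}. The $q$ term contains its eigenvalue and eigenvector parts, and the $p$ term is its velocity part. In particular, the on-site sensitivity is $s_\varepsilon(x)=2C\langle\Tr q\rangle_w$ with $S=\{x\}$.

Removing atom $x$ sets $\tilde g=0$ and $t=-g^{-1}$. The removal map is therefore
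\begin{equation}
\boxed{\Delta\sigma_x=C\bigl\langle\Tr[\,g^{-1}p\,g'^{-1}p'-2g^{-1}q\,]\bigr\rangle_w .}
\label{eq:removal}
\end{equation}
For $sp^3$ silicon all these matrices are $4\times4$.

The comparison shows what the sensitivity omits. It replaces the energy-dependent matrix $-g^{-1}$ by a constant, and it has no term in which both propagators scatter from the defect. Continued to a gap on the real axis, $g^{-1}$ has poles at the zeros of $\det g$, which are the dangling-bond levels of the ideal vacancy~\cite{Bernholc}.

\subsection{A non-negative, gauge-invariant partition}

SPC puts the whole weight $w$ on one of the two velocity factors, much as a Mulliken population does with the overlap matrix. We split the weight evenly, in the manner of L\"owdin~\cite{Lowdin}:
\begin{equation}
\begin{aligned}
K&=\sum_{ij}\sqrt{w(\epsilon_i,\epsilon_j)}\;|i\rangle v_{ij}\langle j|,\\
\rho_+(x)&=C\Tr[\Pi_xK^2].
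\end{aligned}
\label{eq:partition}
\end{equation}
Since $K$ is Hermitian, $\rho_+(x)\ge0$. Since $C\Tr K^2$ is Eq.~\eqref{eq:sigma}, $\sum_x\rho_+(x)=\sigma$. Since $K$ involves the eigenvectors only through spectral projectors, $\rho_+$ is gauge invariant. The map is also analytic in $H$, even at level crossings (Appendix~\ref{app:partition}). It needs no energy bins and, like SPC, costs a few matrix products.

\section{Methods}

\subsection{One energy grid for every change}

Choose an accuracy parameter $\ell\ge4$ and put
\begin{equation}
h=\pi a/\ell,\qquad \Lambda=\theta\ell+\eta\sqrt{2\ell}.
\label{eq:grid}
\end{equation}
The nodes are $z=\mu+nh\pm ia$ with integer $|n|\le\lceil\Lambda/h\rceil$, and their weights are $c_z=\mp h/2\pi i$. At fixed $\theta/\eta$ there are $Q=O(\ell^2)$ nodes. For every local change (Appendix~\ref{app:quadrature}),
\begin{equation}
\Bigl|\Delta\sigma-C\sum_{z,z'}c_zc_{z'}\,w\,\Delta F\Bigr|\le28\,r\,\sst\,e^{-\ell}.
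\label{eq:error}
\end{equation}
The grid does not depend on $N$, the bandwidth, the level spacing, or $U$, and no gap is assumed.

This uniformity is useful in design. Take any family of changes with common bounds $r$ and $\nu$, such as all shifts on all atoms together with all vacancies. The member that maximizes the finite sum has a true response within $56\,r\sst e^{-\ell}$ of the best in the family.

\subsection{Algorithm and cost}

Fix a list of $O(N)$ sets $S$ of bounded size and diameter. We first compute the blocks~\eqref{eq:blocks} on the grid for the whole list. Each candidate change then costs $O(Q^2)$ operations, independently of $N$.

The blocks can be obtained in two ways (Appendix~\ref{app:cost}). For any $H$, one diagonalization is followed by fast Cauchy transforms. For finite-range hopping no diagonalization is needed, because $g$, $p$, and $q$ are entries of the inverse of one sparse matrix,
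\begin{equation}
\mathcal M=\begin{pmatrix}z-H&-v&0\\0&z'-H&-v\\0&0&z-H\end{pmatrix}.
\label{eq:M}
\end{equation}
The first block row of $\mathcal M^{-1}$ is $(\cG,\ \cG v\cG',\ \cG v\cG'v\cG)$. One selected inversion thus serves all atoms. Table~\ref{tab:cost} collects the costs.

\begin{table}[t]
\caption{Arithmetic operations needed for the finite response at all $N$ atoms in three dimensions. The last two rows assume finite-range $H$ and $v$, a minimum atomic spacing, and a cubic cell of volume $O(N)$. The radius $d=O(\ell)$ is given in Sec.~\ref{sec:local} and does not depend on $N$.}
\label{tab:cost}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{lcc}
Method & Whole map & Further change\\
\hline
Dense recalculation~\cite{DU} & $O(N^4)$ & $O(N^3)$\\
Any $H$, with $Q\le M$ & $O(N^3\log^2Q)$ & $O(Q^2)$\\
Selected inversion & $O(N^2Q^2)$ & $O(Q^2)$\\
Clusters of radius $d$ & $O(NQ^2d^6)$ & $O(Q^2)$\\
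\end{tabular}
\end{ruledtabular}
\end{table}

\section{Results and Discussion}

\subsection{Could higher derivatives have done the job?}\label{sec:taylor}

Consider the shift $U=\lambda$ on all orbitals of $S$. Then $t=(\lambda^{-1}-g)^{-1}$, and the response tends to that of removal as $\lambda\to\pm\infty$. Let $z_m=\mu+i(2m+1)\pi\theta$ be the Matsubara energies. Appendix~\ref{app:taylor} shows that $\sigma(\lambda)$ is meromorphic in the whole complex plane, with poles only where
\begin{equation}
\det[1-\lambda g(z_m)]=0\quad\text{for some integer }m.
\label{eq:poles}
\end{equation}
The Taylor series that begins with the sensitivity therefore converges for $|\lambda|<\lambda_c$, where
\begin{equation}
\lambda_c=\Bigl[\max_m\operatorname{spr}g(z_m)\Bigr]^{-1}\ge\pi k_BT
\label{eq:radius}
\end{equation}
and $\operatorname{spr}$ is the spectral radius. Neither bound can be improved in general. For one site of a symmetric dimer centred at $\mu$, with hopping $0<\beta<\pi\theta$, the radius of convergence is exactly $\lambda_c=\pi\theta+\beta^2/\pi\theta$.

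At 300~K, $\pi k_BT$ is 81~meV. The radius $\lambda_c$ approaches this value when $S$ holds most of a state near $\mu$. This is consistent with the strong nonlinearity reported in Ref.~\cite{DU} for a 0.1~eV shift of the twenty most sensitive atoms.

Derivatives cannot even bound the effect of removal. Give atom $x$ two orbitals, and bond one to atom 1 and the other to atom 2, each with hopping $B$. Atoms 1 and 2 have one orbital each and are joined by a hopping $\beta$. All on-site energies equal $\mu$. As $B\to\infty$ at fixed positions, $\sigma$ tends to zero. So do SPC, KuboMap, $\rho_+$, the LDOS, and every derivative of $\sigma$ of fixed order in the elements of $H$ (Appendix~\ref{app:taylor}). Yet
\begin{equation}
\Delta\sigma_x\longrightarrow2C\beta^2R_{12}^2\,w(\mu+\beta,\mu-\beta),
\label{eq:example}
\end{equation}
which is positive if $\beta R_{12}\ne0$. The two dangling bonds conduct, although the intact molecule does not. No bound on $\Delta\sigma_x$ can therefore vanish with these maps and with finitely many derivatives.

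\subsection{Distant atoms and additive defects}\label{sec:local}

How much of the solid does a defect feel? Let $d_{xy}$ be the minimum-image distance between reference positions, and let $d_x$ be the distance from $x$ to $S$. From here on we assume that each system being compared satisfies, for all $x$ and some $\gamma>0$,
\begin{equation}
\begin{aligned}
&\sum_y\|H_{xy}\|\,(e^{\gamma d_{xy}}-1)\le a/2,\\
&\sum_{y\ne x}\|H_{xy}\|e^{\gamma d_{xy}}\le\tau,\qquad
\sum_y\|v_{xy}\|e^{\gamma d_{xy}}\le\nu .
\end{aligned}
\label{eq:hopping}
\end{equation}
Finite-range or exponentially decaying matrix elements, with a minimum atomic spacing, meet these conditions with constants independent of $N$. The on-site energies are unrestricted.

Let $D=\sum_xe^{\gamma d_x}\Pi_x$. For a Hermitian modification $Y=(Y_H,Y_v)$ of the host $(H,v)$, define
\begin{equation}
\|Y\|_D=\frac{\|D^{-1}Y_HD^{-1}\|}{a}+\frac{\|D^{-1}Y_vD^{-1}\|}{\nu}.
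\end{equation}
Write $\Delta\sigma[Y]$ for the response to a given local change when it is made in the modified host. Then (Appendix~\ref{app:locality})
\begin{equation}
\bigl|\Delta\sigma[Y]-\Delta\sigma[0]\bigr|\le16\,r\,\sst\|Y\|_D .
\label{eq:lipschitz}
\end{equation}
The modification may involve every atom of the cell.

Now let $Y$ cut all couplings between the cluster $d_x\le d$ and the rest. The response computed in that cluster alone, with the same prefactor $C$, obeys
\begin{equation}
|\Delta\sigma_{\mathrm{cluster}}-\Delta\sigma|\le16\,r\,\sst(1+\tau/a)\,e^{-2\gamma d}.
\label{eq:cluster}
\end{equation}
The choice $2\gamma d=\ell+\ln(1+\tau/a)$ adds at most $16\,r\sst e^{-\ell}$ to the error~\eqref{eq:error}. This gives the last row of Table~\ref{tab:cost}, whose dependence on $N$ is optimal because the map has $N$ entries.

Separated defects add. Make $n$ changes in succession, on sets of at most $r$ orbitals that are more than $d$ apart. Each sees the same cluster as it would in the original host. The total response thus differs from the sum of the single responses by at most $2n$ times the right side of Eq.~\eqref{eq:cluster}.

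\subsection{Relaxed defects}

A real vacancy also strains the network far from its core. Suppose the relaxation field $Y$ is given, and split it into a near part $\Yin$ and a tail $\Yout$. Let $\sigma_{\mathrm{def}}[Y]$ be the conductivity with the core change on $S$ and the field both present. Equation~\eqref{eq:main}, applied to a larger set, gives $\sigma_{\mathrm{def}}[\Yin]$ exactly. The tail can be handled by the gradient $\delta\sigma$ of the \emph{original} host:
\begin{equation}
\begin{aligned}
&\bigl|\sigma_{\mathrm{def}}[\Yin+\Yout]-\sigma_{\mathrm{def}}[\Yin]-\delta\sigma[\Yout]\bigr|\\
&\quad\le16\,r\,\sst\|\Yout\|_D\\
&\qquad+\sst\|\Yout\|_2\bigl(\|\Yin\|_2+\|\Yout\|_2\bigr).
\end{aligned}
\label{eq:relaxed}
\end{equation}
Here $\|Y\|_2=\|Y_H\|_{\mathrm F}/a+\|Y_v\|_{\mathrm F}/\nu$ uses Frobenius norms, and $r$ and $D$ refer to the core alone. The proof is in Appendix~\ref{app:locality}.

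Suppose the blocks of $Y$ have finite range and fall as $d_x^{-3}$, as the strain of a point defect does in continuum elasticity. Splitting at radius $d$ gives $\|\Yin\|_2=O(1)$ and $\|\Yout\|_2=O(d^{-3/2})$. The remainder is then $O(\sst d^{-3/2})$, uniformly in $N$.

\subsection{Conduction bounds the loss}

Does a conduction map say anything about a finite change? Under the conditions~\eqref{eq:hopping}, every local change satisfies
\begin{equation}
\Delta\sigma\ge-\sum_{d_x\le d}\rho_+(x)-c_0\,r\,\sst\,e^{-2\gamma d}
\label{eq:loss}
\end{equation}
for all $d\ge0$, where $c_0$ depends only on $\theta/\eta$ (Appendix~\ref{app:partition}). Apart from the tail, a change cannot destroy more conductivity than its neighbourhood carries. The proof uses positivity and so does not apply to SPC. The molecule of Sec.~\ref{sec:taylor} shows that gains are different, since there the gain exceeds the entire original $\sigma$ by an arbitrarily large factor.

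\section{Scope and limitations}

We report no numerical calculations. The costs are operation counts in exact arithmetic, and we have not measured the sizes at which the methods overtake recalculation. The constants are conservative. At $T=300$~K, $\eta=0.1$~eV, and $\ell=20$, the grid has about 1100 nodes. The error bounds are absolute, so an exponentially small conductivity requires a proportionally larger $\ell$.

The length $1/\gamma$ is a worst-case bound that also covers clean metals. For silicon at room temperature it is of order $10^3$~\AA, well beyond the cells of Ref.~\cite{DU}. Equations~\eqref{eq:cluster}--\eqref{eq:loss} and the linear scaling are therefore informative only for very large systems. The exact response, its quadrature, and the other two algorithms do not involve this length.

We treat a given one-electron Hamiltonian in an orthonormal basis at fixed $\mu$. The relaxed positions and any self-consistent change of $H$ are inputs. In a L\"owdin basis, deleting an atom's orbitals differs from orthogonalizing again without that atom, and the difference must be included in $Y$. We do not address phonon-assisted hopping or the empirical bond filaments of Ref.~\cite{DU}.

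\section{Conclusion and Outlook}

The unchanged solid determines the response to any local change through three small matrices. Their first-order combination is the known sensitivity. Their full combination gives vacancies, substitutions, and cut bonds exactly, on one energy grid, and for sparse Hamiltonians at a lower asymptotic cost than a single dense diagonalization. The conductivity also has an exact, non-negative, gauge-invariant partition, which limits how much a local change can take away.

Two calculations now suggest themselves. Equation~\eqref{eq:removal} can be evaluated on the large amorphous networks for which removal has not been mapped. Equation~\eqref{eq:main}, with $S$ a whole filament, gives the effect of cutting any subset of its bonds, and would show whether those bonds act together.

\appendix

\section{Bounds on the kernel}\label{app:kernel}

Write the difference quotient as an average,
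\begin{equation}
w(z,z')=\delta_\eta(z-z')\int_0^1\phi\bigl(z'+s(z-z')\bigr)\,ds,
\label{eq:average}
\end{equation}
where $\phi(z)=-df/dz=1/\{4\theta\cosh^2[(z-\mu)/2\theta]\}$. Take independent random variables $\zeta$ with density $\phi$, $\omega$ with density $\delta_\eta$, and $s$ uniform on $[0,1]$. By Eq.~\eqref{eq:average}, $w(\xi,\xi')$ is the joint density of $\xi=\zeta+(1-s)\omega$ and $\xi'=\zeta-s\omega$. Its integral over the real plane is therefore one.

The events $|\zeta-\mu|>\theta\ell$ and $|\omega|>\eta\sqrt{2\ell}$ have probabilities at most $2e^{-\ell}$ and $e^{-\ell}$. Hence
\begin{equation}
\iint_{\max(|\xi-\mu|,|\xi'-\mu|)>\Lambda}w\,d\xi\,d\xi'\le3e^{-\ell}.
\label{eq:tail}
\end{equation}
From $\phi(\zeta)\le e^{-|\zeta-\mu|/\theta}/\theta$ we also have, with $\omega=\xi-\xi'$,
\begin{equation}
w(\xi,\xi')\le\theta^{-1}\delta_\eta(\omega)\,e^{|\omega|/\theta}\,e^{-|\xi-\mu|/\theta}.
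\label{eq:decay}
\end{equation}

The kernel is holomorphic for $|\im z|,|\im z'|<\pi\theta$. For real $\xi$ and $b$ we have $|\cosh(\xi+ib)|\ge\cosh\xi\,|\cos b|$ and $|\delta_\eta(\xi+ib)|=\delta_\eta(\xi)e^{b^2/2\eta^2}$. For $|\im z|,|\im z'|\le b<\pi\theta$, Eq.~\eqref{eq:average} then gives
\begin{equation}
\begin{aligned}
|w(z,z')|&\le\kappa(b)\,w(\re z,\re z'),\\
\kappa(b)&=e^{2b^2/\eta^2}/\cos^2(b/2\theta).
\end{aligned}
\label{eq:kappa}
\end{equation}
Our choice of $a$ makes $\kappa(a)\le e^{2/9}/\cos^2(1/2)<1.63$ and $\kappa(3a/2)\le e^{1/2}/\cos^2(3/4)<3.1$.

Equations~\eqref{eq:decay} and~\eqref{eq:kappa} allow $\cC$ to be closed at infinity. Cauchy's formula in each variable, applied to $F=\sum_{ij}|v_{ij}|^2/[(z-\epsilon_i)(z'-\epsilon_j)]$, proves Eq.~\eqref{eq:contour}. The double contour consists of four pairs of lines, and $4\kappa(a)/(2\pi)^2<1/6$. Thus
\begin{equation}
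|\langle\Phi\rangle_w|\le\tfrac16\sup_{\cC\times\cC}|\Phi|.
\label{eq:sixth}
\end{equation}

\section{Derivation of the finite response}\label{app:response}

Let $\Pi$ project on $S$. Let $\cN$ be the resolvent of $H$ with all of $S$ deleted. Throughout, smaller matrices are padded with zeros. Block inversion gives
\begin{equation}
\begin{aligned}
\cG&=\cN+(1+\cN H)\,g\,(1+H\cN),\\
g^{-1}&=[z-H-H\cN H]_S .
\end{aligned}
\label{eq:schur}
\end{equation}
The imaginary part of $g^{-1}-U$ is $(\im z)\,[1+H\cN^\dagger\cN H]_S$, which is definite. Every principal submatrix of $g^{-1}-U$ is therefore invertible.

A local change alters neither $\cN$ nor the couplings of the retained orbitals to the outside of $S$. The new resolvent $\tilde\cG$ is thus the first line of Eq.~\eqref{eq:schur} with $\tilde g$ in place of $g$. Since $\cG\Pi=(1+\cN H)g$ and $\Pi\cG=g(1+H\cN)$,
\begin{equation}
\begin{gathered}
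\tilde\cG=\cG+\cG t\cG,\\
\Pi\tilde\cG=\tilde gg^{-1}\cG,\qquad
\tilde\cG\Pi=\cG g^{-1}\tilde g .
\end{gathered}
\label{eq:dyson}
\end{equation}

Now expand $\tilde F=\Tr[\tilde\cG(v+u)\tilde\cG'(v+u)]$. By the first identity and cyclicity of the trace, the part without $u$ is $F+\Tr[tq+t'q'+tpt'p']$. By the other two identities, $[\tilde\cG v\tilde\cG']_S=\tilde p$, so the part linear in $u$ is $\Tr[u(\tilde p+\tilde p')]$. The quadratic part is $\Tr[u\tilde gu\tilde g']$. This proves Eq.~\eqref{eq:main}. Equations~\eqref{eq:linear} and~\eqref{eq:removal} follow from the symmetry of $w$.

To bound $\Delta F$, put
\begin{equation}
X=\cG-\cN=\cG g^{-1}\cG,
\label{eq:X}
\end{equation}
a matrix of rank at most $r$. Let $b=\im z$. The numbers $1/(z-\epsilon)$ with real $\epsilon$, and zero, all lie on the circle of radius $1/(2|b|)$ about $-i/(2b)$. Both $\cG+i/(2b)$ and $\cN+i/(2b)$ are normal and so have norm $1/(2|b|)$. It follows that $\|X\|\le1/|b|$, and the trace norm obeys
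\begin{equation}
\|X\|_1\le r/|\im z|.
\label{eq:tracenorm}
\end{equation}
With $F_0=\Tr[\cN v\cN'v]$,
\begin{equation}
F-F_0=\Tr[Xv\cG'v]+\Tr[\cN vX'v].
\end{equation}
Each term is at most $r\nu^2/|\im z\,\im z'|$ in magnitude. The changed system has the same $F_0$ and obeys the same bound. Therefore
\begin{equation}
|\Delta F|\le\frac{4r\nu^2}{|\im z|\,|\im z'|}.
\label{eq:dF}
\end{equation}
With Eq.~\eqref{eq:sixth} this proves Eq.~\eqref{eq:universal}. By dominated convergence it also justifies the limit $\lambda\to\pm\infty$ in Sec.~\ref{sec:taylor}.

As a check, remove one site of a dimer with zero on-site energies and hopping $\beta$. With $\nu=|\beta R_{12}|$, $P=z^2-\beta^2$, and $P'=z'^2-\beta^2$,
\begin{equation}
\begin{gathered}
g=\frac zP,\qquad pp'=\frac{\nu^2\beta^2(z-z')^2}{(PP')^2},\\
q=\frac{\nu^2[(z^2+\beta^2)z'-2\beta^2z]}{P^2P'} .
\end{gathered}
\end{equation}
Equation~\eqref{eq:main} gives $\Delta F=-2\nu^2(zz'-\beta^2)/(PP')$. This equals $-F$, as it must, because the remaining site does not conduct.

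\section{Quadrature error}\label{app:quadrature}

We use the standard Poisson-summation analysis of the trapezoidal rule~\cite{Trefethen} in two variables. Fix one of the four pairs of lines, and regard $w\,\Delta F$ as a function of the two real parts. Either line can be shifted by $\pm ia/2$ without meeting a singularity. By Eqs.~\eqref{eq:decay}, \eqref{eq:kappa}, and~\eqref{eq:dF}, the function decays exponentially on the shifted planes, and its absolute integral there is at most
\begin{equation}
I_1=3.1\times4r\nu^2/(a/2)^2 .
\end{equation}
Its Fourier transform at $(k,k')$ is thus at most $I_1e^{-a(|k|+|k'|)/2}$.

The error of the infinite trapezoidal sum is bounded by the sum of these values over $(k,k')=2\pi(m,m')/h\ne0$. With $h=\pi a/\ell$ this is
\begin{equation}
I_1\Bigl[\Bigl(\sum_me^{-\ell|m|}\Bigr)^2-1\Bigr]=\frac{I_1}{\sinh^2(\ell/2)}\le4.16\,I_1e^{-\ell}
\end{equation}
for $\ell\ge4$. Multiplying by $4C/(2\pi)^2$ gives less than $21\,r\sst e^{-\ell}$.

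It remains to bound the omitted nodes. The value of $w$ at a pair of nodes is its mean over two discs of radius $h/2\le a/2$ about them. Each disc has area $\pi h^2/4$ and lies in a square of side $h$. By Eq.~\eqref{eq:kappa},
\begin{equation}
h^2|w(z,z')|\le3.1\,\frac{16}{\pi^2}\iint w\,d\xi\,d\xi',
\end{equation}
where the integral covers the square of side $h$ centred on $(\re z,\re z')$. For the omitted pairs these squares do not overlap and lie in the region of Eq.~\eqref{eq:tail}. Using Eq.~\eqref{eq:dF}, the omitted terms total at most
\begin{equation}
\frac{4r\sst}{\pi^2}\times3.1\times\frac{16}{\pi^2}\times3e^{-\ell}<7\,r\sst e^{-\ell}.
\end{equation}
The two contributions prove Eq.~\eqref{eq:error}.

\section{Operation counts}\label{app:cost}

\emph{Any Hamiltonian.} A Cauchy transform takes numbers $b_i$ to $\sum_ib_i/(z-\epsilon_i)$ at all $Q$ nodes. A $Q\times Q$ Cauchy matrix can be applied to a vector in $O(Q\log^2Q)$ arithmetic operations~\cite{Gerasoulis}. Splitting the $M\ge Q$ levels into groups of $Q$ gives $O(M\log^2Q)$ per transform. In floating-point work one would use the fast multipole method~\cite{Greengard} for this step.

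For each orbital $o$ and state $j$, one transform gives
\begin{equation}
\chi_{jo}(z)=\langle j|v\cG|o\rangle=\sum_i\frac{v_{ji}\langle i|o\rangle}{z-\epsilon_i}.
\end{equation}
The grid is closed under complex conjugation, and
\begin{equation}
\begin{aligned}
p_{oo'}&=\sum_j\frac{\chi_{jo}(\bar z)^*\,\langle j|o'\rangle}{z'-\epsilon_j},\\
q_{oo'}&=\sum_j\frac{\chi_{jo}(\bar z)^*\,\chi_{jo'}(z)}{z'-\epsilon_j}.
\end{aligned}
\end{equation}
Each of these is one transform for each $z$ and each of the $O(M)$ required orbital pairs. Each entry of $g$ takes one more. There are $O(M^2)$ transforms in all, so the cost, including the diagonalization, is $O(M^3\log^2Q)$.

\emph{Finite range.} Block-triangular matrices are a standard device for generating such operator products~\cite{VanLoan}. In Eq.~\eqref{eq:M}, group the three copies of each atom's orbitals into one block. Enlarge the sparsity pattern to contain every $S\times S$ in the list, which keeps its range finite. The submatrix of $\mathcal M$ on any set of atoms is again block triangular with invertible diagonal blocks. Block elimination therefore succeeds in any order.

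A box of side $L$ is divided into eight by slabs that hold $O(L^2)$ atoms. Nested dissection~\cite{George} then has a cost that obeys $c(L)=8c(L/2)+O(L^6)$, so $c(L)=O(L^6)=O(N^2)$. Selected inversion returns all entries of the inverse on the filled sparsity pattern at the same order of cost as the factorization~\cite{Erisman,SelInv}. Repeating this for the $Q^2$ pairs of nodes gives $O(N^2Q^2)$. For one cluster of radius $d$ the same count gives $O(d^6Q^2)$.

\section{Poles in the shift and the dangling-bond example}\label{app:taylor}

The partial-fraction expansion of $f$ gives
\begin{equation}
\frac{f(\xi)-f(\xi')}{\xi'-\xi}=-\theta\sum_m\frac1{(z_m-\xi)(z_m-\xi')}.
\end{equation}
Put $H_\lambda=H+\lambda\Pi$ and $\cG_m=(z_m-H_\lambda)^{-1}$. Let $\mathcal L_\lambda=[H_\lambda,\,\cdot\,]$ and $v_\lambda=\delta_\eta(\mathcal L_\lambda)v$. For real $\lambda$, Eq.~\eqref{eq:sigma} becomes
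\begin{equation}
\sigma(\lambda)=-C\theta\sum_m\Tr[\cG_mv_\lambda\cG_mv].
\end{equation}
The Gaussian is entire, so $v_\lambda$ is entire in $\lambda$. Each $\cG_m$ is rational in $\lambda$, with poles given by Eq.~\eqref{eq:poles}. On a bounded set of $\lambda$, all but finitely many terms are holomorphic and uniformly $O(m^{-2})$. The sum is thus meromorphic. Equation~\eqref{eq:radius} follows from $\|g(z_m)\|\le1/\pi\theta$.

For the dimer set $\mu=0$. A real antisymmetric $2\times2$ matrix is unchanged by rotations, so $\sigma(\lambda)=2C\beta^2R_{12}^2\,w(\epsilon_1,\epsilon_2)$, with $\epsilon_1+\epsilon_2=\lambda$ and $\epsilon_1\epsilon_2=-\beta^2$. At $\lambda=i(\pi\theta+\beta^2/\pi\theta)$ the levels are $i\pi\theta$ and $i\beta^2/\pi\theta$. For $0<\beta<\pi\theta$, only the first is a pole of $f$. The Gaussian has no zeros, so $\sigma$ diverges there. Since $1/g=z-\beta^2/z$, the modulus of this $\lambda$ is $\lambda_c$.

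The molecule of Sec.~\ref{sec:taylor} is a four-site chain with hoppings $B,\beta,B$. Its levels are $\mu\pm\beta/2\pm(B^2+\beta^2/4)^{1/2}$, all at least $B-|\beta|$ from $\mu$. In Eq.~\eqref{eq:contour}, replace $\cC$ by the boundary of the set of points within $a$ of these levels. The integral is then holomorphic in complex perturbations $\|\delta H\|\le a/2$, with $\|\cG\|\le2/a$ and $\|v\|=O(B)$.

On this contour $|w|=O(e^{-B/\theta})$, by Eqs.~\eqref{eq:average} and~\eqref{eq:kappa}. The factor $\phi$ gives this bound when the two energies lie on the same side of $\mu$, and the Gaussian gives it otherwise. Thus $\sigma=O(B^2e^{-B/\theta})$ throughout the ball, and Cauchy's estimates give the same order for each derivative. KuboMap and $\rho_+$ lie between 0 and $\sigma$. The magnitude of SPC is at most $C\|v\|_{\mathrm F}^2\max_{ij}w(\epsilon_i,\epsilon_j)$, and the LDOS is at most $\sum_i\delta_\eta(\epsilon_i-\mu)$. All tend to zero. Removing $x$ leaves the dimer, which gives Eq.~\eqref{eq:example}.

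\section{Locality at arbitrary strength}\label{app:locality}

Let $z,z'\in\cC$. We begin with the Combes--Thomas argument~\cite{Combes}. Since $|d_x-d_y|\le d_{xy}$, the row and column sums in Eq.~\eqref{eq:hopping} give $\|D^{\pm1}HD^{\mp1}-H\|\le a/2$ and $\|D^{\pm1}vD^{\mp1}\|\le\nu$. A Neumann series then gives
\begin{equation}
\|D^{\pm1}\cG D^{\mp1}\|\le2/a,\qquad\|D^{\pm1}\cN D^{\mp1}\|\le2/a .
\label{eq:CT}
\end{equation}

Estimating the factors of $X=\cG g^{-1}\cG$ separately would bring in the on-site energies through $g^{-1}$. We avoid this with an identity of Agmon type~\cite{Agmon}. Let $\psi$ lie in the range of $\cG\Pi$. Then $(z-H)\psi$ is supported on $S$, where $D=1$, and so
\begin{equation}
\langle D\psi|(z-DHD^{-1})|D\psi\rangle=\langle\psi|(z-H)|\psi\rangle .
\end{equation}
Taking imaginary parts gives $(a/2)\|D\psi\|^2\le a\|\psi\|^2$. The left singular vectors of $X$ lie in the range of $\cG(z)\Pi$, and the right ones lie in that of $\cG(\bar z)\Pi$. The weight $D$ stretches each by at most $\sqrt2$. With Eq.~\eqref{eq:tracenorm},
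\begin{equation}
\|DXD\|_1\le2r/a .
\end{equation}

In a product of resolvents, replace $\cG$ by $\cN$ one factor at a time. Each resulting term has exactly one $X$, and Eq.~\eqref{eq:CT} controls the other factors. Hence
\begin{align}
\|D(\cG v\cG'-\cN v\cN')D\|_1&\le8r\nu/a^2,\label{eq:two}\\
\|D(\cG v\cG'v\cG-\cN v\cN'v\cN)D\|_1&\le24r\nu^2/a^3.\label{eq:three}
\end{align}

The conditions~\eqref{eq:hopping} are convex, so they hold along the path $(H,v)+sY$ for $0\le s\le1$. On this path
\begin{equation}
\begin{aligned}
\partial_s(F-F_0)={}&\Tr[Y_H(\cG v\cG'v\cG-\cN v\cN'v\cN)]\\
&+\Tr[Y_v(\cG v\cG'-\cN v\cN')]\\
&+(z\leftrightarrow z').
\end{aligned}
\end{equation}
By Eqs.~\eqref{eq:two} and~\eqref{eq:three}, its magnitude is at most $48r(\nu^2/a^2)\|Y\|_D$. By Eq.~\eqref{eq:sixth}, the response to deleting $S$ changes along the path by at most $8r\sst\|Y\|_D$. A general response is the difference of two such deletion responses, one from the original system and one from the changed system. This proves Eq.~\eqref{eq:lipschitz}.

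For each coupling cut in forming the cluster, $d_x+d_y\ge2d-d_{xy}$. Row and column sums give $\|Y\|_D\le(1+\tau/a)e^{-2\gamma d}$. After the cut, the exterior contributes equally before and after the change. This proves Eq.~\eqref{eq:cluster}.

For relaxation we need the second variation of $F$ along two directions $Y_1$ and $Y_2$. It has six terms in which both variations act on $H$, four of each mixed kind, and two in which both act on $v$. In each term, bound the two variations in Frobenius norm and the other factors in operator norm. The total is at most $6(\nu^2/a^2)\|Y_1\|_2\|Y_2\|_2$, so
\begin{equation}
|\delta^2\sigma[Y_1,Y_2]|\le\sst\|Y_1\|_2\|Y_2\|_2 .
\label{eq:hessian}
\end{equation}
Write $\sigma_{\mathrm{def}}[Y]=\sigma[Y]+\Delta\sigma[Y]$. The quantity in Eq.~\eqref{eq:relaxed} is the sum of
\begin{equation}
\begin{gathered}
\Delta\sigma[\Yin+\Yout]-\Delta\sigma[\Yin],\\
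\sigma[\Yin+\Yout]-\sigma[\Yin]-\delta\sigma[\Yout].
\end{gathered}
\end{equation}
Equation~\eqref{eq:lipschitz} bounds the first line. The second is the average over $0\le s\le1$ of the difference between the gradients at $\Yin+s\Yout$ and at zero, applied to $\Yout$. Equation~\eqref{eq:hessian} bounds it by $\sst\|\Yout\|_2(\|\Yin\|_2+\|\Yout\|_2)$, which completes the proof.

\section{Properties of the non-negative partition}\label{app:partition}

The kernel can be written
\begin{equation}
w=\frac{\sinh[(z-z')/2\theta]\;\delta_\eta(z-z')}{2(z-z')\cosh\frac{z-\mu}{2\theta}\cosh\frac{z'-\mu}{2\theta}} .
\end{equation}
It has no zeros in the convex domain $|\im z|,|\im z'|<\pi\theta$. It therefore has a holomorphic square root there that is positive for real arguments. By Eqs.~\eqref{eq:decay} and~\eqref{eq:kappa},
\begin{equation}
I=\oint_{\cC}\oint_{\cC}\frac{|dz|\,|dz'|}{(2\pi)^2}\,|w|^{1/2}
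\end{equation}
is finite, and by scaling $I/a$ depends only on $\theta/\eta$. Cauchy's formula gives
\begin{equation}
K=\oint_{\cC}\oint_{\cC}\frac{dz\,dz'}{(2\pi i)^2}\,\sqrt w\;\cG v\cG' .
\end{equation}
This shows that $\rho_+$ is analytic in $H$ and $v$.

Let $K_0$ be the same operator with $S$ deleted. Equation~\eqref{eq:two} gives $\|D(K-K_0)D\|_1\le8Ir\nu/a^2$. Equation~\eqref{eq:CT} bounds both $\|D^{-1}KD\|$ and $\|DK_0D^{-1}\|$ by $4I\nu/a^2$. From $K^2-K_0^2=(K-K_0)K+K_0(K-K_0)$,
\begin{equation}
C\|D(K^2-K_0^2)D\|_1\le64(I/a)^2\,r\,\sst .
\end{equation}
The changed system has the same $K_0$. Let $\tilde\rho_+$ be its partition, set to zero on deleted atoms. Since $\sum_x|\Tr[\Pi_xA]|\le\|A\|_1$ for any matrix $A$,
\begin{equation}
\sum_xe^{2\gamma d_x}\,|\tilde\rho_+(x)-\rho_+(x)|\le c_0\,r\,\sst,
\label{eq:rholocal}
\end{equation}
with $c_0=128(I/a)^2$.

Finally, $\Delta\sigma=\sum_x[\tilde\rho_+(x)-\rho_+(x)]$. Use $\tilde\rho_+\ge0$ for the atoms with $d_x\le d$ and Eq.~\eqref{eq:rholocal} for the others. This proves Eq.~\eqref{eq:loss}.

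\end{document}
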